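\documentclass[preprint,3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
  \usetikzlibrary{arrows,automata}
\usepackage{enumitem}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\follow}{follow}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\lead}{lead}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}

\title{On the size of deterministic regular expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A regular expression is deterministic if each letter of a word, read from left to right, can be matched with only one position of the expression. DTDs and XML Schema require this property. We consider the following question: if the language of an expression of size $n$ has a deterministic expression, how large is the smallest one? The construction of Br\"uggemann-Klein and Wood is doubly exponential, whereas the known lower bounds are singly exponential. We show that the answer is $2^{2^{\Theta(n)}}$ in the worst case. The lower bound holds for piecewise testable languages over a fixed alphabet, even if the deterministic expression may use the counters of XML Schema. If the input may use them as well, the blow-up is triply exponential. We also prove doubly exponential lower bounds for the concatenation and the reversal of deterministic expressions, and for making an expression unambiguous.
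\end{abstract}

\end{frontmatter}

\section{Introduction}
  A regular expression is {\em deterministic}, or {\em one-unambiguous}, if the occurrence of a letter that matches the next input symbol can always be identified without looking ahead. For example, the expressions
  \[
    (a+b)^*a \qquad\text{and}\qquad b^*a(b^*a)^*
  \]
  are equivalent, and only the second is deterministic. Br\"uggemann-Klein and Wood~\cite{BKW98} showed that some regular languages have no deterministic expression, and they characterized those that have one.

  This paper determines how large the output of the following task has to be.
  \begin{itemize}[leftmargin=*]
    \itemsep0pt
    \item[] \textsc{Name: ExpressionDeterminization}
    \item[] \textsc{Input:} a regular expression $r$ whose language has a deterministic expression
    \item[] \textsc{Output:} a deterministic expression equivalent to $r$
  \end{itemize}

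  The algorithm of~\cite{BKW98} computes the minimal DFA and turns it into a deterministic expression. Each of the two steps can be exponential, so the output is at most doubly exponential. To our knowledge, the best lower bound for the whole task has remained singly exponential since that work; see~\cite{AGM11,LMN16} for the two bounds.

\paragraph{Determinism in XML Schemas}
  The content models of DTDs and of XML Schema must be deterministic. In XML Schema the requirement is called Unique Particle Attribution, and expressions may also contain counters such as $e^{[3,100]}$. Counters make deterministic expressions more expressive and exponentially more succinct~\cite{GGM12}. A content model that violates the requirement has to be rewritten. Bex et al.~\cite{BGMN09} designed algorithms that search for a concise rewriting, because the output of the general construction can be very large. It is therefore of interest whether the second exponential is a defect of that construction or a property of the task.

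\paragraph{Earlier Work}
  In 1971, Book et al.~\cite{BEGO71} proved that every regular language has an unambiguous expression. This is a weaker requirement than determinism, and the route through a DFA is again doubly exponential. In 1998, Br\"uggemann-Klein and Wood~\cite{BKW98} gave a polynomial-time test of whether the language of a minimal DFA has a deterministic expression. For languages given by expressions or NFAs, this question is PSPACE-complete~\cite{CDLM17,LBC15}.

  The work closest to ours is that of Losemann, Martens and Niewerth~\cite{LMN16}. They proved exponential lower bounds for translating expressions and DFAs to deterministic expressions, and for the union, intersection, concatenation and reversal of deterministic expressions. Their method of bottleneck states limits how much a deterministic expression for a finite language can share between different paths of the DFA. Doubly exponential lower bounds are known for the complement of an ordinary expression~\cite{GN12,GH08}. They rest on automata with a complicated cycle structure, in the tradition of Ehrenfeucht and Zeiger~\cite{EZ76}, whereas determinism severely restricts the cycles of the minimal DFA.

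\paragraph{Our Contribution}
  We prove that both exponentials are necessary. Finite languages cannot show this. The words of a finite language are no longer than its expression, so the tree of their prefixes is a deterministic expression of singly exponential size.

  We overcome this obstacle with an idea from the study of $k$-piecewise testability by Masopust and Thomazo~\cite{MT14}. Using automata from~\cite{HMT14}, they showed that a piecewise testable language with an NFA of $k+1$ states can have a minimal DFA whose $2^{k+1}$ states all lie on one simple path. Accepting and rejecting states alternate on that path. Such a DFA has no cycles other than self-loops, which guarantees a deterministic expression, and yet it is exponentially deep. We insert a binary choice into every second step of the path and show that a deterministic expression must keep all the resulting paths apart (Theorem~\ref{thmCriterion}). The alternation of acceptance prevents counters from helping. The criterion is in the spirit of the bottleneck method, but it applies to infinite languages and to expressions with counters.

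  This gives NFAs with $n$ states whose languages need deterministic expressions of size $2^{\Omega(2^n)}$ (Theorem~\ref{thmNFA}). An encoding of the path over a fixed alphabet then gives our main result, the tight bound $2^{2^{\Theta(n)}}$ for expressions of size $n$ (Theorem~\ref{thmMain}). The same witnesses raise the lower bounds of~\cite{LMN16} for reversal and concatenation from one exponential to two, and they give a triply exponential bound for inputs with counters.

  Finally, we show by a separate, linear-algebraic argument that making an expression unambiguous also costs $2^{2^{\Theta(n)}}$ (Theorem~\ref{thmUnamb}). Removing ambiguity from automata costs one exponential~\cite{Leung98}, and we know of no earlier doubly exponential lower bound for expressions.

\section{Preliminaries and Definitions}
  We use the standard notions of nondeterministic and deterministic finite automata (NFAs and DFAs). An NFA may have several initial states. A DFA is {\em partially ordered\/} if its only cycles are self-loops, and its {\em depth\/} is the largest number of transitions on a simple path. For a word $u$, we write $u_i$ for its $i$-th letter and $u_{\le i}$ for its prefix of length $i$. The {\em quotient\/} of a language $L$ by $u$ is $u^{-1}L=\{w\mid uw\in L\}$. We write $u\equiv_L v$ if $u^{-1}L=v^{-1}L$.

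  {\em Expressions\/} are built from $\eps$ and letters by union, concatenation and {\em iteration\/} $e^{[i,j]}$. Here $i$ is a non-negative integer, $\max(i,2)\le j\le\infty$, and $L(e^{[i,j]})$ is the union of the languages $L(e)^\ell$ with $i\le \ell\le j$. An expression is {\em plain\/} if all its iterations are stars $e^*=e^{[0,\infty]}$. We omit $\emptyset$ and iterations with $j\le 1$. They can be removed from an expression for a nonempty language without increasing its size or destroying determinism or unambiguity. Inside an expression, a set of letters stands for their union, and $e^n$ stands for $n$ concatenated copies of $e$.

  A {\em position\/} of an expression $r$ is an occurrence of a letter in $r$, and $\lambda(x)$ is the letter at position $x$. The {\em size\/} $|r|$ is the number of positions. Counter values do not contribute to the size, which only strengthens our lower bounds. Subexpressions are always understood as nodes of the syntax tree. If every position is regarded as a separate letter, a subexpression $e$ defines its {\em marked language\/} $M(e)$, and $L(e)=\lambda(M(e))$. The language $M(e)$ is nonempty, and every position of $e$ occurs in one of its words. Let $\first(e)$ be the set of positions that begin a word of $M(e)$. A word over the positions of $r$ is {\em viable\/} if it is a prefix of a word of $M(r)$.

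  The expression $r$ is {\em unambiguous\/} if $\lambda$ is injective on $M(r)$. It is {\em deterministic\/} if $x=y$ whenever $\alpha x$ and $\alpha y$ are viable and $\lambda(x)=\lambda(y)$. For expressions with counters, this is the weak determinism of XML Schema~\cite{GGM12}. If $r$ is deterministic, then each prefix $u$ of a word of $L(r)$ is the image of exactly one viable word $\bar u$, called its {\em marking}, and
  \begin{equation}\label{eqQuot}
    u^{-1}L(r)=\lambda\bigl(\bar u^{-1}M(r)\bigr).
  \end{equation}

  \begin{fact}[\cite{BKW98}]\label{factBKW}
    If a language has a plain deterministic expression, then it has one whose size is at most exponential in the size of its minimal DFA.
  \end{fact}

  The next fact follows from the usual inductive computation of the first and follow sets; see~\cite{BK93}.

  \begin{fact}\label{factGlushkov}
    Let $r$ be an expression and let $e$ be a subexpression of $r$.
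    \begin{enumerate}
      \itemsep0pt
      \item If a subexpression $f$ contains $e$, then the set of positions of $e$ that belong to $\first(f)$ is either empty or equal to $\first(e)$.
      \item If $r$ is plain, then for a viable word $\alpha x$ the quotient $R_x=(\alpha x)^{-1}M(r)$ depends only on the position $x$. Let $\follow(x)$ be the set of positions that begin a word of $R_x$. There is a set $\out(e)$ such that, for each position $x$ of $e$, the part of $\follow(x)$ outside $e$ is either empty or equal to $\out(e)$.
    \end{enumerate}
  \end{fact}

  Languages of partially ordered DFAs are known to have deterministic expressions~\cite{KMT17}. We include the short construction, since it shows that our witnesses need DFAs of exponential depth.

  \begin{lemma}\label{lemPO}
    A nonempty language accepted by a partially ordered DFA of depth $d$ over $\Sigma$ has a plain deterministic expression of size at most $(|\Sigma|+1)^{d+1}$.
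  \end{lemma}
  \begin{proof}
    Delete the states from which no word is accepted. For each remaining state $q$, let $\Gamma$ be the set of letters of its self-loops, and let its other transitions lead under $c_1,\ldots,c_t$ to $q_1,\ldots,q_t$. Put $e_q=\Gamma^*(c_1e_{q_1}+\cdots+c_te_{q_t}+\eps)$, where $\Gamma^*$ is left out if $\Gamma$ is empty and $\eps$ is left out if $q$ is rejecting. Then $e_q$ defines the language accepted from $q$. After any viable word, the candidates for the next position are the displayed occurrences of $\Gamma,c_1,\ldots,c_t$ in a single copy of some $e_q$. They carry different letters, so the expression is deterministic. Its size is at most $\sum_{i=1}^{d+1}|\Sigma|^i$.
  \qed\end{proof}

\section{A Lower Bound for Deterministic Expressions}
  In this section we give a condition under which the markings of many words end in pairwise different positions.

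  \begin{theorem}\label{thmCriterion}
    Let $L\subseteq\Sigma^*$, let $\#\notin\Sigma$, and let $U\subseteq\Sigma^m$ with $m\ge 2$. Assume that
    \begin{enumerate}[label=(\roman*)]
      \itemsep0pt
      \item for all $u\in U$ and $2\le i\le m$, exactly one of $u_{\le i-1}$ and $u_{\le i}$ belongs to $L$;
      \item for all $u\in U$ and $2\le i\le m$, we have $u_{\le i-2}\,u_i\not\equiv_L u_{\le i}$;
      \item for all different $u,v\in U$, there is an index $i$ with $u_i=v_i$ and $u_{\le i}\not\equiv_L v_{\le i}$.
    \end{enumerate}
    Then every deterministic expression for $L\cup\Sigma^*\#$, with or without counters, has size at least $|U|$.
  \end{theorem}

  A subexpression is {\em outer\/} if it is not properly contained in an iteration. We first describe the contexts in which an outer subexpression is used.

  \begin{lemma}\label{lemContext}
    For each outer subexpression $e$ of an expression $r$, there are nonempty sets $P_e$ and $S_e$ of words containing no position of $e$ such that the following hold.
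    \begin{enumerate}[label=(\alph*)]
      \itemsep0pt
      \item The set $P_eM(e)S_e$ is included in $M(r)$, and it contains every word of $M(r)$ in which a position of $e$ occurs.
      \item If $\alpha\gamma$ is viable, $\alpha$ contains no position of $e$, and $\gamma$ is a nonempty word over the positions of $e$, then $\alpha\in P_e$ and $(\alpha\gamma)^{-1}M(r)=\bigl(\gamma^{-1}M(e)\bigr)S_e$.
      \item If $e=e_1e_2$, then $S_{e_1}=M(e_2)S_e$ and $S_{e_2}=S_e$.
    \end{enumerate}
  \end{lemma}
  \begin{proof}
    Put $P_r=S_r=\{\eps\}$. The operands of a union inherit its two sets. For $e=e_1e_2$, put $P_{e_1}=P_e$ and $P_{e_2}=P_eM(e_1)$, and define $S_{e_1}$ and $S_{e_2}$ by~(c). Different operands have no position in common, so (a) follows by induction from the root. For~(b), consider a word of $M(r)$ with the prefix $\alpha\gamma$, and factorize it according to~(a). The middle factor consists of all occurrences of positions of $e$. Hence the first factor is $\alpha$ and the middle factor begins with $\gamma$. This gives $\alpha\in P_e$ and one inclusion. The other inclusion follows from $P_eM(e)S_e\subseteq M(r)$.
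  \qed\end{proof}

  \begin{proof}[of Theorem~\ref{thmCriterion}]
    Let $r$ be a deterministic expression for $L\cup\Sigma^*\#$. Every word over $\Sigma$ has a marking, and this marking can be completed to a word of $M(r)$ by a single position labeled $\#$. No viable word continues after such a position. By~\eqref{eqQuot}, two words over $\Sigma$ are $\equiv_L$-equivalent if their markings give the same quotient of $M(r)$.

    No position labeled $\#$ lies in an iteration. Indeed, let $g=f^{[i,j]}$ be the largest iteration containing such a position, and let $\gamma\in M(f)$ contain that position. Then $\gamma^{\max(i,2)}\in M(g)$, and Lemma~\ref{lemContext}(a) yields a word of $L(r)$ with two occurrences of $\#$, which is impossible.

    Fix $u\in U$ with the marking $x_1x_2\cdots x_m$, and let $2\le i\le m$.

    \begin{claim}\label{clIter}
      No iteration contains both $x_{i-1}$ and $x_i$.
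    \end{claim}
    \begin{proof}
      Otherwise, let $g$ be the largest such iteration. It is outer. By Lemma~\ref{lemContext}(a), we can write $x_1\cdots x_{i-1}=\alpha\gamma$, where $\alpha$ contains no position of $g$ and $\gamma$ is a nonempty word over the positions of $g$. The quotient $(\alpha\gamma)^{-1}M(r)=(\gamma^{-1}M(g))S_g$ contains a single position labeled $\#$, and this position is not in $g$. Hence $\eps\in\gamma^{-1}M(g)$. It follows that $u_{\le i-1}\in L$ if and only if $\eps\in S_g$. The same argument for $\gamma x_i$ shows that $u_{\le i}\in L$ if and only if $\eps\in S_g$. This contradicts~(i).
    \hfill$\diamond$\end{proof}

    Let $e$ be the smallest subexpression containing $x_{i-1}$ and $x_i$. By Claim~\ref{clIter}, it is outer and is not an iteration. By Lemma~\ref{lemContext}(a), some word of $M(e)$ has the factor $x_{i-1}x_i$. Thus $e$ is not a letter and, being smallest, it is not a union. Therefore $e=e_1e_2$ with $x_{i-1}$ in $e_1$ and $x_i$ in $e_2$. Moreover,
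    \[
      x_1\cdots x_{i-2}=\alpha\gamma,\qquad \alpha\in P_e,\qquad \gamma x_{i-1}\in M(e_1),\qquad x_i\in\first(e_2)
    \]
    for suitable words $\alpha$ and $\gamma$. For all $\delta\in M(e_1)$ and $y\in\first(e_2)$, the word $\alpha\delta y$ is viable, and Lemma~\ref{lemContext} applied to $e_2$ gives
    \begin{equation}\label{eqEnter}
      (\alpha\delta y)^{-1}M(r)=\bigl(y^{-1}M(e_2)\bigr)S_e .
    \end{equation}

    \begin{claim}\label{clFirst}
      We have $x_{i-1}\in\first(e_1)$ and $\eps\notin M(e_1)$.
    \end{claim}
    \begin{proof}
      If $\gamma\in M(e_1)$, then $\alpha\gamma x_i$ and $\alpha\gamma x_{i-1}x_i$ give the same quotient by~\eqref{eqEnter}, contrary to~(ii). Hence $\gamma\notin M(e_1)$, and it suffices to show that $\gamma=\eps$.

      Suppose that $\gamma\neq\eps$. Lemma~\ref{lemContext} applied to $e_1$ gives $(\alpha\gamma)^{-1}M(r)=(\gamma^{-1}M(e_1))M(e_2)S_e$. This set contains a single position $z$ labeled $\#$. Since $\eps\notin\gamma^{-1}M(e_1)$, the position $z$ comes from the first factor, that is, $\gamma z\in M(e_1)$. But then $\alpha\gamma z x_i$ is viable, although nothing can follow $z$.
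    \hfill$\diamond$\end{proof}

    For a position $x$, let $\tp(x)$ be the largest subexpression $f$ with $x\in\first(f)$. By Fact~\ref{factGlushkov}(1), two positions that lie in a common first set have the same value of $\tp$. By Claim~\ref{clFirst}, the position $x_i$ belongs to $\first(e_2)$ but not to $\first(e)$, so the same fact gives $\tp(x_i)=e_2$. We have shown the following.
    \begin{equation}\label{eqTop}
      \text{The node $\tp(x_i)$ is the right operand of a concatenation $e_1e_2$, and $x_{i-1}\in\first(e_1)$.}
    \end{equation}

    Now let $v\in U$ be another word, with the marking $y_1y_2\cdots y_m$, and suppose that $x_m=y_m$. If $\tp(x_i)=\tp(y_i)$ and $i\ge2$, then \eqref{eqTop} for $u$ and for $v$ puts $x_{i-1}$ and $y_{i-1}$ into a common first set, and so $\tp(x_{i-1})=\tp(y_{i-1})$. By downward induction, $\tp(x_i)=\tp(y_i)$ for all $i$.

    Choose $i$ as in~(iii); clearly $i\ge2$. At this index, $u$ and $v$ determine the same concatenation $e=e_1e_2$. Since $y_i\in\first(e_2)$, the word $x_1\cdots x_{i-1}y_i$ is viable. As $u_i=v_i$, determinism gives $x_i=y_i$. By~\eqref{eqEnter}, the markings of $u_{\le i}$ and $v_{\le i}$ give the same quotient, which contradicts~(iii). Hence the markings of the words of $U$ end in pairwise different positions, and $|r|\ge|U|$.
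  \qed\end{proof}

\section{Deterministic Expressions and the Depth of DFAs}\label{secDepth}
  We now apply the criterion to the automata $\A_k$ of~\cite{MT14,HMT14}. The NFA $\A_k$ has the states $0,1,\ldots,k$, all of them initial, and only $0$ is accepting. State $j$ has self-loops under $a_0,\ldots,a_{j-1}$ and goes under $a_j$ to all smaller states. On the word $w_k$, given by $w_0=a_0$ and $w_j=w_{j-1}a_jw_{j-1}$, the subset automaton counts down in binary. We split $a_0$ into two letters and add a few states that remember, for two steps, which of them was read.

  \begin{theorem}\label{thmNFA}
    For every $k\ge1$, there is an NFA with $k+7$ states over $k+5$ letters whose language has a plain deterministic expression, but no deterministic expression of size less than $2^{2^k-1}$.
  \end{theorem}
  \begin{proof}
    Let $C=\{a_1,\ldots,a_k\}$, $\Gamma_j=\{a,b,a_1,\ldots,a_j\}$ and $\Sigma=C\cup\{a,b,a',b'\}$. The NFA $\B_k$ over $\Sigma\cup\{\#\}$ has the states $0,\ldots,k,p_a,p_b,q_a,q_b,f,z$. The states $0,\ldots,k$ and $z$ are initial, and $0$ and $f$ are accepting. The transitions are as follows (see Fig.~\ref{figB}).
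    \begin{itemize}
      \itemsep0pt
      \item For $1\le j\le k$, state $j$ has self-loops under $\Gamma_{j-1}$ and goes under $a_j$ to each of $0,\ldots,j-1$.
      \item For $c\in\{a,b\}$, state $0$ goes under $c$ to $p_c$, state $p_c$ goes under each letter of $C$ to $q_c$, and $q_c$ goes under $c'$ to $f$.
      \item State $z$ has self-loops under $\Sigma$ and goes under $\#$ to $f$.
    \end{itemize}
    Thus $\B_k$ accepts $L\cup\Sigma^*\#$, where $L$ is defined by
    \begin{equation}\label{eqLk}
      (\eps+\Gamma_{k-1}^*a_k)\cdots(\eps+\Gamma_1^*a_2)(\eps+\Gamma_0^*a_1)(\eps+aCa'+bCb').
    \end{equation}

    \begin{figure}[ht]
      \centering
      \begin{tikzpicture}[->,>=stealth,shorten >=1pt,auto,initial text=,
        st/.style={circle,draw,minimum size=6.5mm,inner sep=0pt},
        every node/.style={font=\small}]
        \node[st,initial]                 (s2) at (0,0)     {$2$};
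        \node[st,initial below]           (s1) at (1.8,0)   {$1$};
        \node[st,initial above,accepting] (s0) at (3.6,0)   {$0$};
        \node[st]                         (pa) at (5,0.8)   {$p_a$};
        \node[st]                         (pb) at (5,-0.8)  {$p_b$};
        \node[st]                         (qa) at (7,0.8)   {$q_a$};
        \node[st]                         (qb) at (7,-0.8)  {$q_b$};
        \node[st,accepting]               (f)  at (8.4,0)   {$f$};
        \node[st,initial right]           (z)  at (10,0)    {$z$};
        \path
          (s2) edge[loop above] node {$a,b,a_1$} (s2)
          (s1) edge[loop above] node {$a,b$} (s1)
          (z)  edge[loop above] node {$\Sigma$} (z)
          (s2) edge node {$a_2$} (s1)
          (s2) edge[bend right=65] node[swap] {$a_2$} (s0)
          (s1) edge node {$a_1$} (s0)
          (s0) edge node {$a$} (pa)
          (s0) edge node[swap] {$b$} (pb)
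          (pa) edge node {$a_1,a_2$} (qa)
          (pb) edge node[swap] {$a_1,a_2$} (qb)
          (qa) edge node {$a'$} (f)
          (qb) edge node[swap] {$b'$} (f)
          (z)  edge node[swap] {$\#$} (f);
      \end{tikzpicture}
      \caption{The NFA $\B_2$.}
      \label{figB}
    \end{figure}

    \begin{claim}
      The language of $\B_k$ has a plain deterministic expression.
    \end{claim}
    \begin{proof}
      Order the states by $f<q_a<q_b<p_a<p_b<0<\cdots<k<z$. A letter either fixes a state, in the sense that the self-loop is the only transition, or sends it to a possibly empty set of smaller states. If a letter changes a set of states, then the largest state of the set that is not fixed disappears, and nothing changes above it. The set therefore decreases lexicographically. Hence the subset automaton is partially ordered, and Lemma~\ref{lemPO} applies.
    \hfill$\diamond$\end{proof}

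    Delete the last letter of $w_k$, and let $U$ be the set of words obtained by replacing each remaining occurrence of $a_0$ independently by $a$ or $b$. These words have length $m=2^{k+1}-2$, and $|U|=2^{2^k-1}$.

    \begin{claim}
      The language $L$ and the set $U$ satisfy (i)--(iii).
    \end{claim}
    \begin{proof}
      Let $u\in U$, and let $X_i$ be the set of states reached under $u_{\le i}$. As in~\cite{MT14}, the set $X_i\cap\{0,\ldots,k\}$ consists of the indices of the ones in the binary expansion of $2^{k+1}-1-i$. This is clear for $i=0$. The $i$-th letter of $w_k$ is $a_j$, where $2^j$ is the largest power of two dividing $i$, and $j$ is also the index of the lowest one in $2^{k+1}-i$. Reading $u_i$ keeps the states above $j$, removes $j$, and adds $0,\ldots,j-1$, which subtracts one.

      In particular, $0\in X_i$ if and only if $i$ is even. Since $f\notin X_i$, we obtain~(i). Among the four states $p_a,p_b,q_a,q_b$, the set $X_0$ contains none, the set $X_i$ contains only $p_{u_i}$ for odd $i$, and it contains only $q_{u_{i-1}}$ for even $i\ge2$. The word $c'$ is accepted only from $q_c$, and $a_1c'$ only from $p_c$. Thus two words are inequivalent if the sets they reach differ in one of these four states.

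      If $i$ is even, then $X_{i-2}$ contains neither $p_a$ nor $p_b$, so $u_{\le i-2}u_i$ reaches neither $q_a$ nor $q_b$. If $i\ge3$ is odd, then $0\notin X_{i-2}$, so $u_{\le i-2}u_i$ reaches neither $p_a$ nor $p_b$. This proves~(ii). Finally, two different words of $U$ differ at some odd index $i-1$. Their $i$-th letters agree, and their prefixes of length $i$ reach different states among $q_a$ and $q_b$. This proves~(iii).
    \hfill$\diamond$\end{proof}

    The lower bound now follows from Theorem~\ref{thmCriterion}.
  \qed\end{proof}

  By~\eqref{eqLk}, the reversal of the language of $\B_k$ is defined by the plain expression
  \begin{equation}\label{eqRev}
    \#\Sigma^*+(\eps+a'Ca+b'Cb)(\eps+a_1\Gamma_0^*)(\eps+a_2\Gamma_1^*)\cdots(\eps+a_k\Gamma_{k-1}^*)
  \end{equation}
  of size $O(k^2)$. This expression is deterministic. Its first positions carry the different letters $\#,a',b',a_1,\ldots,a_k$. A position of $a_j\Gamma_{j-1}^*$ is followed by one position for each letter of $\Gamma_{j-1}$ and one for each of $a_{j+1},\ldots,a_k$. The remaining cases are immediate.

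\section{Tight Bounds over a Fixed Alphabet}
  The expression~\eqref{eqLk} has quadratic size and a growing alphabet. To remove both drawbacks, we let the input spell out the states of the long path, written as binary numbers, in place of its labels. An expression of linear size can then detect every error in the count. This way of describing errors goes back to Meyer and Stockmeyer~\cite{MS72}; see also~\cite{EKSW05}.

  \begin{theorem}\label{thmMain}
    If the language of a plain expression of size $n$ has a plain deterministic expression, then it has one of size $2^{2^{O(n)}}$. Conversely, for every $n\ge2$, there is a plain expression of size $O(n)$ over six letters whose language has a plain deterministic expression, but no deterministic expression of size less than $2^{2^n}$, even with counters.
  \end{theorem}

  Let $D=\{a,b\}$, $B=\{0,1\}$, $C=B\cup\{\$\}$ and $\Sigma=C\cup D$. Numbers are written with the least significant bit first and are separated by $\$$. We say that a quadruple $(p,q,p',q')\in C^4$ {\em has a borrow\/} if $p=\$$ or $pp'=01$. It is {\em correct\/} if either it has no borrow and $q'=q$, or it has a borrow, $q\in B$ and $q'=1-q$. A word over $\Sigma$ is {\em legal\/} if it has no factor in any of the following sets:
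  \begin{enumerate}[label=(F\arabic*),leftmargin=*]
    \itemsep0pt
    \item $DD$ and $CC$;
    \item $aCa$;
    \item $bB(DB)^n$;
    \item $pDq(DC)^{n-1}Dp'Dq'$, where $(p,q,p',q')$ is not correct.
  \end{enumerate}
  In (F4), counting only letters of $C$, the letters $p'$ and $q'$ stand $n+1$ places after $p$ and $q$, respectively. Let $L_n$ consist of the words over $\Sigma$ that are illegal or end with a letter of $C$, and put $K_n=L_n\cup\Sigma^*\#$. We establish the required properties of $K_n$ in three lemmas.

  \begin{lemma}\label{lemSmall}
    There is a plain deterministic expression $s_n$ of size $O(n)$ such that $K_n=L(\Sigma^*s_n)$.
  \end{lemma}
  \begin{proof}
    Let $E_{pqp'}$ be the set of letters $q'\in C$ for which $(p,q,p',q')$ is not correct. This set is nonempty. Define
    \begin{align*}
      s_n={}&\#+a(D+Ca)\Sigma^*+b\bigl(D+B(DB)^n\bigr)\Sigma^*\\
      &+\sum_{p\in C}p\Bigl(\eps+C\Sigma^*+D\sum_{q\in C}q\,(DC)^{n-1}D\sum_{p'\in C}p'\,D\,E_{pqp'}\,\Sigma^*\Bigr).
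    \end{align*}
    The language of $s_n$ consists of $\#$, the letters of $C$, and the words over $\Sigma$ that begin with a forbidden factor. Hence $\Sigma^*s_n$ defines $K_n$. The alternatives of each union in $s_n$ begin with different letters. Nothing follows a star or a union that contains $\eps$. Therefore $s_n$ is deterministic. Its size is clearly linear in $n$.
  \qed\end{proof}

  \begin{lemma}\label{lemFinite}
    There are only finitely many legal words, and $K_n$ has a plain deterministic expression.
  \end{lemma}
  \begin{proof}
    Suppose that there are infinitely many legal words. By K\"onig's lemma, some infinite word has no forbidden factor. By (F1), its letters alternate between $C$ and $D$. Let $y_1y_2\cdots$ be the sequence of its letters from $C$. By (F2), the letter $b$ occurs infinitely often, and by (F3) so does $\$$. By (F4), every quadruple $(y_j,y_{j+1},y_{j+n+1},y_{j+n+2})$ is correct.

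    Choose consecutive occurrences $y_s=y_t=\$$ with $2\le s<t$, and let $z$ be the number written between them, where an empty block stands for zero. In a correct quadruple, $q'=\$$ holds exactly when $q=\$$, and then there is no borrow. Hence $s+n+1$ and $t+n+1$ are again consecutive occurrences of $\$$. The block between them arises from the old block by flipping its initial zeros and its first one. The old block does contain a one, because no borrow arrives at $y_t$. Thus the new block represents $z-1\ge0$. Repeating the argument gives an infinite decreasing sequence of non-negative integers, a contradiction.

    Consequently, for some $N$, the language $L_n$ contains all words over $\Sigma$ of length at least $N$. A DFA for $K_n$ can store a word over $\Sigma$ as long as it is shorter than $N$, and then enter an accepting state with self-loops under $\Sigma$. From all these states, $\#$ leads to an accepting state, all of whose transitions go to a rejecting sink. This DFA is partially ordered, so Lemma~\ref{lemPO} applies.
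  \qed\end{proof}

  \begin{lemma}\label{lemLarge}
    For $n\ge 2$, every deterministic expression for $K_n$ has size at least $2^{2^n}$.
  \end{lemma}
  \begin{proof}
    Let $\langle j\rangle$ be the $n$-bit representation of $j$. Let $t=(n+1)2^n$ and
    \[
      y_1y_2\cdots y_t=\$\langle 2^n-1\rangle\,\$\langle 2^n-2\rangle\cdots\$\langle 0\rangle .
    \]
    Let $U$ be the set of words $d_1y_1d_2y_2\cdots d_ty_t$ with $d_j\in D$ such that $d_1=a$ and $d_j=b$ for all even $j$. Then $|U|=2^{t/2-1}\ge2^{2^n}$. For each $u\in U$, the word $ub$ is legal. Indeed, its letters alternate, no two successive letters $d_j$ are equal to $a$, every block has $n$ bits, and each block after the first is obtained by decrementing a positive number.

    We verify the assumptions of Theorem~\ref{thmCriterion} for $L_n$ and $U$. A legal word belongs to $L_n$ if and only if it ends with a letter of $C$. This gives~(i).

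    For~(ii), first let $i\ge3$. The word $u_{\le i-2}u_i$ has a factor from (F1), so all its extensions over $\Sigma$ belong to $L_n$. The word $u_{\le i}$ has the extension $ub\notin L_n$. For $i=2$, the two words are $\$$ and $a\$$. They are inequivalent, since $\$a\notin L_n$ and $a\$a\in L_n$.

    For~(iii), let $u,v\in U$ have $d_j=a$ and $d_j=b$, respectively, and put $i=2j$. Then $u_i=v_i=y_j$. The word $u_{\le i}a$ belongs to $L_n$ by (F2). The word $v_{\le i}a$ is legal and ends with a letter of $D$, so it does not belong to $L_n$.
  \qed\end{proof}

  \begin{proof}[of Theorem~\ref{thmMain}]
    A plain expression of size $n$ uses at most $n$ letters and has an NFA with $n+1$ states. Its minimal DFA thus has at most $2^{n+1}$ states, and Fact~\ref{factBKW} gives the upper bound. The lower bound follows from Lemmas~\ref{lemSmall}, \ref{lemFinite} and~\ref{lemLarge}.
  \qed\end{proof}

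  The two families of witnesses have some further consequences.
  \begin{enumerate}
    \item The worst case is attained by piecewise testable languages. Indeed, $K_n$ is a boolean combination of a finite language, $\Sigma^*$ and $\Sigma^*\#$, each of which is piecewise testable over $\Sigma\cup\{\#\}$.

    \item Both $\Sigma^*$ and $s_n$ are deterministic. Hence, if the concatenation of two plain deterministic expressions of size $n$ has a plain deterministic expression, the size needed for it is $2^{2^{\Theta(n)}}$ in the worst case.

    \item By Theorem~\ref{thmNFA} and~\eqref{eqRev}, the corresponding size for reversal lies between $2^{2^{\Omega(\sqrt n)}}$ and $2^{2^{O(n)}}$. Reversal is therefore doubly exponential as well. Here the alphabet grows, and we have not determined the top exponent.

    \item If the powers $(DB)^n$ and $(DC)^{n-1}$ are written as counters with binary bounds, then $\Sigma^*s_n$ takes only $\ell=O(\log n)$ symbols. Determinizing an expression with counters of length $\ell$ can thus require size $2^{2^{2^{\Omega(\ell)}}}$. This is tight for languages that have a plain deterministic expression, because unfolding the counters gives a plain expression of size $2^{O(\ell)}$.
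  \end{enumerate}

\section{Tight Bounds for Unambiguous Expressions}
  One might hope to save an exponential by asking only for an unambiguous expression. We show that the worst case remains doubly exponential. This needs a different witness and a different argument.

  \begin{theorem}\label{thmUnamb}
    Every plain expression of size $n$ has an equivalent plain unambiguous expression of size $2^{2^{O(n)}}$. Conversely, for every $n\ge1$, there is a plain expression of size $8n+8$ over four letters such that every equivalent plain unambiguous expression $r$ satisfies $1+\log_2|r|\ge 2^n/(16n)$.
  \end{theorem}

  Gruber and Holzer~\cite{GH08} bound the size of expressions from below by an exponential in the connectivity of a digraph. We use a linear version of this principle; related results for rational series are due to Reutenauer~\cite{Reu96} and to Hrube\v{s} and Wigderson~\cite{HW15}. The passage from subspaces to sets of leading indices is taken from the theory of dimension expanders~\cite{DS11,DW10}.

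  We work in the vector space of functions from $\Sigma^*$ to $\mathbb Q$. For a function $f$ and a letter $c$, let $(f\cdot c)(w)=f(cw)$. For a subspace $W$, let $W^+=W+\sum_{c\in\Sigma}W\cdot c$.

  \begin{lemma}\label{lemFlag}
    Let $r$ be a plain unambiguous expression over $\Sigma$ of size $s\ge1$. There are subspaces $\{0\}=W_0\subseteq W_1\subseteq\cdots\subseteq W_s$ such that
    \[
      \dim W_j\le\dim W_{j-1}+1 \qquad\text{and}\qquad \dim W_j^+\le\dim W_j+|\Sigma|(1+\log_2 s)
    \]
    for $1\le j\le s$, and $W_s$ contains the characteristic function of $u^{-1}L(r)$ for every nonempty word $u$.
  \end{lemma}
  \begin{proof}
    For a position $x$, let $f_x(w)$ be the number of words of $R_x$ that $\lambda$ maps to $w$. Then $f_x\cdot c$ is the sum of the functions $f_y$ over all $y\in\follow(x)$ with $\lambda(y)=c$. Since $r$ is unambiguous, the characteristic function of $u^{-1}L(r)$ is the sum of the functions $f_x$ over all viable words $\alpha x$ with $\lambda(\alpha x)=u$.

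    List the positions by a depth-first traversal that, at each union and concatenation, visits the operand with more positions first. Every initial segment of the list consists of all positions of at most $1+\log_2 s$ subexpressions. This follows by induction: a segment either lies within the operand visited first, or it consists of that whole operand and an initial segment of the other one, which has at most half of the positions.

    Let $W_j$ be spanned by the functions $f_x$ of the first $j$ positions. Let $e$ be one of the subexpressions that make up this segment, and let $x$ be a position of $e$. By Fact~\ref{factGlushkov}(2), modulo $W_j$, the function $f_x\cdot c$ is either zero or the sum of the $f_y$ over all $y\in\out(e)$ with $\lambda(y)=c$. Thus each pair $(e,c)$ adds at most one dimension to $W_j^+$.
  \qed\end{proof}

  \begin{proof}[of Theorem~\ref{thmUnamb}]
    State elimination applied to a DFA gives an unambiguous expression~\cite{BEGO71}, whose size is at most exponential in the size of the DFA. This proves the upper bound.

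    For the lower bound, let $\Sigma=\{0,1\}^2$, and let $L$ consist of the words $(p_1,q_1)(p_2,q_2)\cdots(p_m,q_m)$ such that $q_i\neq p_{i+n}$ for some $i\le m-n$. It is defined by the expression
    \[
      \Sigma^*\bigl((\ast,0)\,\Sigma^{n-1}(1,\ast)+(\ast,1)\,\Sigma^{n-1}(0,\ast)\bigr)\Sigma^*
    \]
    of size $8n+8$, where a component $\ast$ stands for the union of both choices.

    For $z\in\{0,1\}^n$, let $g_z$ be the characteristic function of the set of words $w$ such that $(0,z_1)\cdots(0,z_n)w\notin L$. Then
    \begin{equation}\label{eqShift}
      g_z\cdot(p,q)=
      \begin{cases}
        g_{z_2\cdots z_nq} & \text{if } p=z_1,\\
        0 & \text{otherwise.}
      \end{cases}
    \end{equation}
    The functions $g_z$ are linearly independent, because $g_z$ is the only one that is nonzero on $(z_1,0)\cdots(z_n,0)$. Let $V$ be their span. By~\eqref{eqShift}, we have $V^+=V$.

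    Let $r$ be a plain unambiguous expression for $L$ of size $s$. Put $h=4(1+\log_2 s)$, and take the subspaces of Lemma~\ref{lemFlag}. The quotient of $L$ by any of its words is $\Sigma^*$, so $W_s$ contains the constant function $1$. It also contains each $1-g_z$, and hence $V\subseteq W_s$. The dimension of $V\cap W_j$ grows by at most one with $j$. We can therefore choose $j$ such that $W=V\cap W_j$ has dimension $2^{n-1}$. Since $W^+\subseteq V\cap W_j^+$, we have $\dim W^+\le\dim W+h$.

    The {\em leading index\/} of a nonzero vector of $V$ is the lexicographically largest $z$ such that $g_z$ has a nonzero coefficient in it. For a subspace $W'$ of $V$, let $\lead(W')$ be the set of leading indices of its nonzero vectors. Gaussian elimination shows that $|\lead(W')|=\dim W'$. Put $X=\lead(W)$, and let $Y$ be the set of words outside $X$ of the form $z_2\cdots z_nq$ with $z\in X$ and $q\in\{0,1\}$.

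    \begin{claim}
      We have $|Y|\le h$.
    \end{claim}
    \begin{proof}
      Let $f\in W$ have the leading index $z$. By~\eqref{eqShift}, the letter $(z_1,q)$ annihilates the basis vectors whose indices do not begin with $z_1$. On the other indices it acts injectively and preserves their order. Hence $f\cdot(z_1,q)$ has the leading index $z_2\cdots z_nq$. It follows that $X\cup Y\subseteq\lead(W^+)$, and so $|X|+|Y|\le|X|+h$.
    \hfill$\diamond$\end{proof}

    \begin{claim}
      We have $|Y|\ge2^n/(4n)$.
    \end{claim}
    \begin{proof}
      There are $4^{n-1}$ words $zz'$ with $z\in X$ and $z'\in\{0,1\}^n\setminus X$. In each of them, the leftmost factor of length $n$ that is not in $X$ belongs to $Y$, and it starts at one of $n$ offsets. A given factor at a given offset occurs in $2^n$ words of length $2n$. Therefore $4^{n-1}\le n2^n|Y|$.
    \hfill$\diamond$\end{proof}

    The two claims give $4(1+\log_2 s)\ge 2^n/(4n)$, as required.
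  \qed\end{proof}

\begin{thebibliography}{99}

\bibitem{AGM11}
S.~Abiteboul, G.~Gottlob, M.~Manna, Distributed XML design, J. Comput. Syst. Sci. 77 (2011).

\bibitem{BGMN09}
G.~J. Bex, W.~Gelade, W.~Martens, F.~Neven, Simplifying XML Schema: effortless handling of nondeterministic regular expressions, in: SIGMOD, 2009.

\bibitem{BEGO71}
R.~Book, S.~Even, S.~Greibach, G.~Ott, Ambiguity in graphs and expressions, IEEE Trans. Comput. C-20 (1971).

\bibitem{BK93}
A.~Br\"uggemann-Klein, Regular expressions into finite automata, Theoret. Comput. Sci. 120 (1993).

\bibitem{BKW98}
A.~Br\"uggemann-Klein, D.~Wood, One-unambiguous regular languages, Inform. and Comput. 142 (1998).

\bibitem{CDLM17}
W.~Czerwi\'nski, C.~David, K.~Losemann, W.~Martens, Deciding definability by deterministic regular expressions, J. Comput. Syst. Sci. 88 (2017).

\bibitem{DS11}
Z.~Dvir, A.~Shpilka, Towards dimension expanders over finite fields, Combinatorica 31 (2011).

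\bibitem{DW10}
Z.~Dvir, A.~Wigderson, Monotone expanders: constructions and applications, Theory Comput. 6 (2010).

\bibitem{EZ76}
A.~Ehrenfeucht, P.~Zeiger, Complexity measures for regular expressions, J. Comput. Syst. Sci. 12 (1976).

\bibitem{EKSW05}
K.~Ellul, B.~Krawetz, J.~Shallit, M.~Wang, Regular expressions: new results and open problems, J. Autom. Lang. Comb. 10 (2005).

\bibitem{GGM12}
W.~Gelade, M.~Gyssens, W.~Martens, Regular expressions with counting: weak versus strong determinism, SIAM J. Comput. 41 (2012).

\bibitem{GN12}
W.~Gelade, F.~Neven, Succinctness of the complement and intersection of regular expressions, ACM Trans. Comput. Log. 13 (2012).

\bibitem{GH08}
H.~Gruber, M.~Holzer, Finite automata, digraph connectivity, and regular expression size, in: ICALP, 2008.

\bibitem{HMT14}
\v{S}.~Holub, T.~Masopust, M.~Thomazo, Alternating towers and piecewise testable separators, arXiv:1409.3943, 2014.

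\bibitem{HW15}
P.~Hrube\v{s}, A.~Wigderson, Non-commutative arithmetic circuits with division, Theory Comput. 11 (2015).

\bibitem{KMT17}
M.~Kr\"otzsch, T.~Masopust, M.~Thomazo, Complexity of universality and related problems for partially ordered NFAs, Inform. and Comput. 255 (2017).

\bibitem{Leung98}
H.~Leung, Separating exponentially ambiguous finite automata from polynomially ambiguous finite automata, SIAM J. Comput. 27 (1998).

\bibitem{LMN16}
K.~Losemann, W.~Martens, M.~Niewerth, Closure properties and descriptional complexity of deterministic regular expressions, Theoret. Comput. Sci. 627 (2016).

\bibitem{LBC15}
P.~Lu, J.~Bremer, H.~Chen, Deciding determinism of regular languages, Theory Comput. Syst. 57 (2015).

\bibitem{MT14}
T.~Masopust, M.~Thomazo, On $k$-piecewise testability (preliminary report), arXiv preprint, 2014. Conference version in: DLT, 2015.

\bibitem{MS72}
A.~R. Meyer, L.~J. Stockmeyer, The equivalence problem for regular expressions with squaring requires exponential space, in: 13th Symposium on Switching and Automata Theory, 1972.

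\bibitem{Reu96}
C.~Reutenauer, Inversion height in free fields, Selecta Math. (N.S.) 2 (1996).

\end{thebibliography}

\end{document}
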